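\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Scott sobriety of frames and Menger's covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Lindel\"of subspace of a compact Hausdorff space $Z$, and let $X=Z\setminus Y$. We prove that (1) if the Scott space of the frame $\cO(X)$ is sober, then $Y$ has Menger's covering property; and (2) the converse holds when the compact subsets of $Y$ are countable outside a fixed $\sigma$-compact subset of $Y$. Under the continuum hypothesis the unrestricted converse fails. It follows that the topologies of the Sorgenfrey line and of every Bernstein set are complete Heyting algebras with non-sober Scott spaces. It also follows that the least number of points whose removal from the real line destroys Scott sobriety is the dominating number $\mathfrak d$. We prove a version of (1) for all meet-continuous lattices with a countable base as well.
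\end{abstract}

\maketitle

Johnstone \cite{Joh} and Isbell \cite{Isb} showed that the Scott space of a dcpo, and even of a complete lattice, can fail to be sober. Starting from Isbell's lattice, Xu, Xi and Zhao \cite{XXZ} obtained a spatial frame with the same defect. This raises the question of which spaces $X$ have a frame $\cO(X)$ of open sets whose Scott space is sober.

Much has been learned since. There is a countable distributive counterexample \cite{MXLZ}, while countable frames, and more generally countable meet-continuous lattices, have sober Scott spaces \cite{Xu,XJ1}. Xi, Shen and Zhao \cite{XSZ} proved that the Scott space of the regular open algebra of $\mathbb R$ is non-sober. He, Dong and Wang \cite{HDW} proved the same for $\cO(\mathbb Q)$ by transferring the example of \cite{MXLZ}; see also \cite{XJ2}. By a retraction, their theorem applies to every space that contains a closed copy of $\mathbb Q$. It gives no information about hereditarily Baire spaces.

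Here we find a much more general obstruction, which lies in the remainder of a compactification. Let $Y$ be a Lindel\"of subspace of a compact Hausdorff space $Z$. We show that the Scott space of $\cO(Z\setminus Y)$ is non-sober whenever $Y$ fails Menger's covering property (Theorem \ref{main}). Every metrizable space has the form $Z\setminus Y$ with $Y$ Lindel\"of, and no countable base or definability is assumed. The proof rests on a general construction of irreducible sets in meet-continuous lattices (Theorem \ref{criterion}), which uses none of the earlier counterexamples. The same construction gives a point-free version (Theorem \ref{lattice}).

In the last section we consider the converse. For a class of spaces that includes every Polish space with a totally imperfect set removed, Menger's property characterizes sobriety (Theorem \ref{equiv}). This may be compared with Jordan's work \cite{Jor} on consonance, a property that implies sobriety of the Scott space of $\cO(X)$. A consonant subset of the Cantor set has a Menger complement, and a set with totally imperfect complement is consonant iff that complement has Rothberger's property; see \cite{HSZ}. We do not obtain a characterization for all spaces. Indeed, Theorem \ref{sharp} shows that the unrestricted converse cannot be proved in ZFC.

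\section{Preliminaries}

We follow \cite{G} for domain theory. The Scott topology of a complete lattice $L$ is denoted by $\sigma(L)$ and its Scott space by $\Sigma L$. The lattice $L$ is \emph{meet-continuous} if $x\wedge\bigvee A=\bigvee_{a\in A}(x\wedge a)$ for all $x\in L$ and all directed $A\subseteq L$. Every frame (complete Heyting algebra) is meet-continuous.

A nonempty subset $D$ of a space is \emph{irreducible} if $U\cap V$ meets $D$ whenever the open sets $U$ and $V$ both do. We call $L$ \emph{Scott sober} if $\Sigma L$ is sober, that is, if the closure of every irreducible set has the form $\da x$.

\begin{lem}[{\cite[Corollary II-1.12]{G}}]\label{join}
Let $L$ be a complete lattice. If $\vee:\Sigma L\times\Sigma L\to\Sigma L$ is continuous, then $L$ is Scott sober. This is the case when $\Sigma(L\times L)=\Sigma L\times\Sigma L$.
\end{lem}

A space $X$ is \emph{consonant} \cite{DGL} if, whenever $u\in\mathcal U\in\sigma(\cO(X))$, there is a compact $K\subseteq u$ all of whose open neighbourhoods belong to $\mathcal U$. In a Hausdorff space, a compact subset of a union $u\cup v$ of open sets is the union of a compact subset of $u$ and a compact subset of $v$. So by Lemma \ref{join}, $\cO(X)$ is Scott sober for every consonant Hausdorff space $X$.

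We write $\omega^{<\omega}$ and $\omega^\omega$ for the sets of finite and of infinite sequences of natural numbers. Concatenation is denoted by juxtaposition, $|t|$ is the length of $t$, $f|k$ is the initial segment of $f$ of length $k$, and $0^m$ is the sequence of $m$ zeros. A subset of $\omega^\omega$ is \emph{dominating} if it is cofinal in the pointwise order. The least cardinality of such a set is $\mathfrak d$.

A space $Y$ is \emph{Menger} if for every sequence $(\mathcal U_n)$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ covers $Y$. Compact spaces are Menger, and Menger spaces are Lindel\"of. The property is preserved by closed subspaces, continuous images and countable unions. Sets of reals of cardinality less than $\mathfrak d$ are Menger, and dominating subsets of $\omega^\omega$ are not; see \cite{BT}.

In each of the $\omega$ rounds of the \emph{Menger game} on $Y$, Alice plays an open cover and Bob selects finitely many of its members. Bob wins if the selected sets cover $Y$. Hurewicz \cite{Hur} proved that Alice has no winning strategy when $Y$ is Menger; see \cite{ST} for a proof for arbitrary spaces. We need the following known consequence.

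\begin{lem}\label{game}
If $Y$ is Menger, then for every strategy of Alice there is a play in which each point of $Y$ is covered by Bob's selection in infinitely many rounds.
\end{lem}

\begin{proof}
Apply Hurewicz's theorem to the Menger space $Y\times\omega$, replacing each cover $\mathcal U$ by $\{U\times\{i\}:U\in\mathcal U,\ i\in\omega\}$. Only finitely many $i$ occur in each selection.
\end{proof}

\section{A construction of irreducible sets}

In this section $L$ is a meet-continuous lattice with top element $1$. For a Scott closed set $E$ and a sequence of lower sets $H_m$, we write $H_m\to E$ if each $x\in L\setminus E$ belongs to $H_m$ for only finitely many $m$. A \emph{tree} in $L$ is a family $(E_t)_{t\in\omega^{<\omega}}$ of Scott closed sets such that, for every $t$,
\[
\bigcup_{r\in\omega^{<\omega}}E_{tmr}\to E_t\qquad(m\to\infty).
\]

\begin{lem}\label{closed}
\emph{(1)} If $H_m\to E$ and $A\subseteq E\cup\bigcup_mH_m$ is directed, then $\bigvee A\in E$ or $A\subseteq H_m$ for some $m$.

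\emph{(2)} If $(E_t)$ is a tree, then $\bigcup_{|t|\le n}E_t$ is Scott closed for every $n$.
\end{lem}

\begin{proof}
(1) If $\bigvee A\notin E$, pick $a\in A\setminus E$. The cofinal subset $A\cap\ua a$ of $A$ misses $E$ and all but finitely many $H_m$. So $A$ is covered by finitely many of the lower sets $H_m$. Being directed, it lies in one of them.

(2) Use induction on $n$, applying (1) to $E=E_\emptyset$ and $H_m=\bigcup_{|r|<n}E_{mr}$.
\end{proof}

An \emph{escape system} in $L$ is a family $\cE=(E_t,P_t)_{t\in\omega^{<\omega}}$ such that
\begin{enumerate}
\item[(S1)] $(E_t)$ is a tree;
\item[(S2)] $P_t\subseteq E_t$ and $P_t\subseteq P_{tm}$ for all $t$ and $m$;
\item[(S3)] for all $t$, all $c\in P_t$ and all $f\in\omega^\omega$, the set $\ua c\cap\bigcup_kP_{t(f|k)}$ contains a directed set with join $1$.
\end{enumerate}
We put $E(\cE)=E_\emptyset$ and $P(\cE)=P_\emptyset$. The system is \emph{proper} if $P_\emptyset\ne\emptyset$ and $1\notin E_t$ for all $t$.

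\begin{exam}
Give $\omega^{<\omega}$ the topology generated by the sets
\[
u_t=\{s:s\text{ does not extend }t\}.
\]
This is the space $S_0$ of \cite{dB}. An open set that is not contained in $u_t$ contains, for all large $m$, every extension of $tm$. Moreover, for each $f\in\omega^\omega$ the sets $u_{f|k}$ increase to $S_0$. Hence $E_t=P_t=\da u_t$ defines a proper escape system in $\cO(S_0)$.
\end{exam}

Escape systems are closed under two operations. For $s\in\omega^{<\omega}$, the \emph{shift} of $\cE$ by $s$ is $\cE^s=(E_{st},P_{st})_t$. The \emph{meet} of $\cE$ and $\cE'=(E'_t,P'_t)_t$ is
\[
\cE\wedge\cE'=\bigl(E_t\cap E'_t,\ \{c\wedge c':c\in P_t,\ c'\in P'_t\}\bigr)_t .
\]
Only (S3) for the meet needs comment. Take directed sets $A$ and $A'$ for $c$ and $c'$, using the same $f$. Then $\{a\wedge a':a\in A,\ a'\in A'\}$ is directed, it has join $1$ by meet-continuity, and it lies in the required set by (S2).

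The next lemma is the main step. Its proof makes infinitely many choices inside one open set, reads off a branch from them, and follows that branch into the other open set. This idea comes from the example in \cite{MXLZ}, and a related argument occurs in \cite{XSZ}.

\begin{lem}\label{link}
Let $\cE$, $\cF$ and $\cR$ be escape systems with $P(\cR)\neq\emptyset$. There is a countable family $\mathbb H$ of escape systems such that
\begin{enumerate}
\item[(a)] $E(\cE)\cup E(\cF)\cup\bigcup_{\cH\in\mathbb H}E(\cH)$ is Scott closed;
\item[(b)] $E(\cH)\subseteq\bigcup_rE(\cR^r)$ for every $\cH\in\mathbb H$;
\item[(c)] if $U,V\in\sigma(L)$, $U$ meets $P(\cE)$ and $V$ meets $P(\cF)$, then $U\cap V$ meets $P(\cH)$ for some $\cH\in\mathbb H$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cB_{0,m}=\cR^{0^m}$, and $\cB_{k,m}=\cF^{k0^m}$ for $k\ge1$. Let $\cH_\emptyset=\cE$ and, for $s\ne\emptyset$,
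\[
\cH_s=\cE^s\wedge\bigwedge_{k<|s|}\cB_{k,s(k)} .
\]
Let $\mathbb H=\{\cH_s:s\ne\emptyset\}$ and $H_s=E(\cH_s)$. The factor with $k=0$ gives (b).

\smallskip
Claim 1. Condition (a) holds.

Suppose that $x\notin H_s$. If $x\notin E(\cB_{k,s(k)})$ for some $k<|s|$, then $x$ lies in no $H_{smr}$. Otherwise $x\notin E(\cE^s)$, and then $x\notin H_{smr}$ for all large $m$ and all $r$. So $(H_s)$ is a tree.

Let $G_k=\bigcup_{|s|=k+1}H_s$. For $k\geq1$ we have $G_k\subseteq\bigcup_rE(\cF^{kr})$, and hence $G_k\to E(\cE)\cup E(\cF)$. Let $A$ be a directed subset of the lower set in (a). By Lemma \ref{closed}(1), either $\bigvee A\in E(\cE)\cup E(\cF)$ or $A\subseteq G_k$ for some $k$. In the second case $\bigvee A\in\bigcup_{|s|\le k+1}H_s$ by Lemma \ref{closed}(2).

\smallskip
Claim 2. Condition (c) holds.

Let $c\in U\cap P(\cE)$ and $d\in V\cap P(\cF)$. By (S2) and (S3), there are directed sets $A_k\subseteq\bigcup_mP(\cB_{k,m})$ with join $1$, such that $A_k\subseteq\ua d$ for $k\ge1$. By meet-continuity we can choose $b_0\in A_0$ with $c\wedge b_0\in U$ and $d\wedge b_0\in V$, and then successively $b_k\in A_k$ with
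\[
c\wedge b_0\wedge\dots\wedge b_k\in U .
\]
Choose $f\in\omega^\omega$ so that $b_k\in P(\cB_{k,f(k)})$ for every $k$.

Now apply (S3) to $\cE$, $c$ and $f$. By meet-continuity and (S2), there are $k\ge1$ and $a\in P(\cE^{f|k})$ with $a\ge c$ and $a\wedge d\wedge b_0\in V$. Put
\[
w=a\wedge b_0\wedge\dots\wedge b_{k-1}\in P(\cH_{f|k}).
\]
Then $w\in U$ because $a\ge c$, and $w\in V$ because $b_i\ge d$ for $i\ge1$.
\end{proof}

\begin{thm}\label{criterion}
A meet-continuous lattice that has a proper escape system is not Scott sober.
\end{thm}

\begin{proof}
Let $\cE=(E_t,P_t)_t$ be proper. For each $m$, the set $\bigcup_rP_{mr}$ contains a directed set with join $1$, so it is not contained in any one $E_t$. We can therefore choose, in turn,
\begin{itemize}
\item a sequence $s$ and an element $c_1\in P_s\setminus E_\emptyset$;
\item a number $m$ such that $c_1\notin E_{mr}$ for all $r$;
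\item a sequence $t$ beginning with $m$ and an element $c_2\in P_t\setminus E_s$.
\end{itemize}
Then $e=c_1\vee c_2$ lies outside $E_s\cup E_t$. Fix $n_0$ such that $e\notin E_{snr}$ for all $n\ge n_0$ and all $r$.

We build a countable family $\mathbb S$ of escape systems, starting with $\cE^s$ and $\cE^t$. At each stage $n\ge n_0$ we take two systems already obtained, apply Lemma \ref{link} to them with $\cR=\cE^{sn}$, and add the resulting family $\mathbb H_n$. Each stage adds only countably many systems. So by the usual bookkeeping we can arrange that every ordered pair from $\mathbb S$, with equal entries allowed, is treated at some stage. Put
\[
C=\bigcup_{\cF\in\mathbb S}E(\cF),\qquad
D=\bigcup_{\cF\in\mathbb S}P(\cF),\qquad
J_n=\bigcup_{\cH\in\mathbb H_n}E(\cH).
\]
Then $c_1,c_2\in D\subseteq C$, and $D$ is irreducible by Lemma \ref{link}(c).

By Lemma \ref{link}(b), $J_n\subseteq\bigcup_rE_{snr}$. Hence $e\notin C$ and $J_n\to E_s\cup E_t$. Let $A\subseteq C$ be directed. By Lemma \ref{closed}(1), either $\bigvee A\in E_s\cup E_t$ or $A\subseteq J_n$ for some $n$. In the second case $\bigvee A\in C$ by Lemma \ref{link}(a). So $C$ is Scott closed.

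If the closure of $D$ were $\da x$, we would have $e\le x\in C$, and so $e\in C$. This contradiction shows that $\Sigma L$ is not sober.
\end{proof}

\section{Scott sobriety implies Menger's property}

Let $Z$ be a compact Hausdorff space and $Y\subseteq Z$. Bars denote closures in $Z$. A sequence of continuous functions $\varphi_n:Z\to[0,1]$ is called \emph{cofinal on $Y$} if every $\varphi_n$ is strictly positive on $Y$ and, for every $f\in\omega^\omega$, the set
\[
Y_f=\{y\in Y:\varphi_n(y)\le2^{-f(n)}\text{ for all }n\}
\]
is nonempty.

\begin{lem}\label{cofinal}
If $Y$ is Lindel\"of and not Menger, then some sequence $(\varphi_n)$ is cofinal on $Y$.
\end{lem}

\begin{proof}
Let $(\mathcal U_n)$ be covers of $Y$ by open subsets of $Z$ witnessing that $Y$ is not Menger. As $Y$ is Lindel\"of, it is covered by countably many cozero sets contained in $\bigcup\mathcal U_n$. So there is a continuous $\varphi_n:Z\to[0,1]$ with $Y\subseteq\{\varphi_n>0\}\subseteq\bigcup\mathcal U_n$. Given $f$, the compact set $\{\varphi_n\ge2^{-f(n)}\}$ is covered by finitely many members of $\mathcal U_n$. Hence these compact sets do not cover $Y$.
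\end{proof}

Given a sequence $(\varphi_n)$ cofinal on $Y$, define compact sets
\begin{align*}
K_t&=\{z\in Z:\varphi_i(z)\le2^{-t(i)}\text{ for all }i<|t|,\text{ and }\varphi_{|t|}(z)=0\},\\
C_t&=\bigcap_{f\in\omega^\omega}\ol{Y_{tf}} .
\end{align*}

\begin{lem}\label{kernel}
Let $Y$ be Lindel\"of and let $(\varphi_n)$ be cofinal on $Y$.
\begin{enumerate}
\item[(a)] $C_\emptyset\ne\emptyset$, $C_t\subseteq K_t$ and $C_t\subseteq C_{tm}$.
\item[(b)] An open set containing $K_t$ contains $K_{tmr}$ for all large $m$ and all $r$.
\item[(c)] If an open set $N$ meets $C_t$, then for every $f\in\omega^\omega$ the set $Y\cap\ol N$ meets the closure of $\bigcup_kC_{t(f|k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $Y_f$ decrease as $f$ increases, so $C_t$ is a filtered intersection of nonempty compact sets. This and the definitions give (a). The compact sets
\[
\{z:\varphi_i(z)\le2^{-t(i)}\text{ for all }i<|t|,\text{ and }\varphi_{|t|}(z)\le2^{-m}\}
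\]
decrease to $K_t$ as $m\to\infty$, and the $m$th contains every $K_{tmr}$. This gives (b).

Suppose that (c) fails for $f$. The Lindel\"of space $Y\cap\ol N$ is then covered by closed subsets $F_0,F_1,\dots$ of $Z$, each disjoint from $\bigcup_kC_{t(f|k)}$. Since $F_k\cap C_{t(f|k)}=\emptyset$, compactness gives $g_k\in\omega^\omega$ with
\[
F_k\cap Y_{t(f|k)g_k}=\emptyset .
\]
Choose $g\ge f$ such that $g(k+i)\ge g_k(i)$ for all $k$ and $i$. Then $Y_{tg}\subseteq Y_{t(f|k)g_k}$ for every $k$. So $Y_{tg}$ misses every $F_k$, and therefore misses $N$. This is impossible, because $N$ is open and meets $C_t\subseteq\ol{Y_{tg}}$.
\end{proof}

\begin{thm}\label{main}
Let $Y$ be a Lindel\"of subspace of a compact Hausdorff space $Z$, and let $X=Z\setminus Y$. If $\cO(X)$ is Scott sober, then $Y$ is Menger.
\end{thm}

\begin{proof}
Suppose that $Y$ is not Menger, and take $(\varphi_n)$ from Lemma \ref{cofinal}. Each $K_t$ is a compact subset of $X$, since the functions $\varphi_n$ are positive on $Y$. Put
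\[
E_t=\{u\in\cO(X):K_t\not\subseteq u\},\qquad
P_t=\{u\in\cO(X):C_t\not\subseteq\ol u\}.
\]
Each $E_t$ is Scott closed and omits $X$. Lemma \ref{kernel}(b) gives (S1), and Lemma \ref{kernel}(a) gives (S2) and $\emptyset\in P_\emptyset$.

To check (S3), let $c\in P_t$ and $f\in\omega^\omega$. Choose an open set $N\subseteq Z$ that meets $C_t$ and satisfies $\ol N\cap\ol c=\emptyset$. By Lemma \ref{kernel}(c), some $y\in Y\setminus\ol c$ lies in the closure of $\bigcup_kC_{t(f|k)}$. The family
\[
A=\{u\in\cO(X):c\subseteq u,\ y\notin\ol u\}
\]
is directed, and its union is $X$ because $y\notin X$. For $u\in A$, the neighbourhood $Z\setminus\ol u$ of $y$ meets some $C_{t(f|k)}$, so $u\in P_{t(f|k)}$.

Thus $(E_t,P_t)_t$ is a proper escape system, and Theorem \ref{criterion} applies.
\end{proof}

A Tychonoff space $X$ is of \emph{countable type} if each compact subset lies in a compact subset that has a countable base of neighbourhoods. By Henriksen and Isbell \cite{HI}, this holds iff $\beta X\setminus X$ is Lindel\"of.

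\begin{cor}
Let $X$ be a Tychonoff space of countable type, for instance a metrizable space. If $\cO(X)$ is Scott sober, then $\beta X\setminus X$ is Menger.
\end{cor}

Since the irrationals are not Menger, Theorem \ref{main} contains the result of \cite{HDW} on $\cO(\mathbb Q)$. The spaces in the next example contain no closed copy of $\mathbb Q$.

\begin{exam}
(1) \emph{The topology of the Sorgenfrey line is not Scott sober.} Let $Z=[0,1]\times\{0,1\}$ with the lexicographic order topology, and let $X=[0,1)\times\{1\}$. Then $X$ is homeomorphic to the Sorgenfrey line, and $Z\setminus X$ is the sum of a copy of $X$ and two isolated points. The space $X$ is Lindel\"of. It is not Menger, because it maps continuously onto $\omega^\omega$. To get such a map, cut $[0,1)$ into an increasing sequence of consecutive intervals $[a_n,a_{n+1})$, cut each of these in the same way, and so on.

(2) \emph{The topology of a Bernstein set $X\subseteq[0,1]$ is not Scott sober.} Recall that both $X$ and $Y=[0,1]\setminus X$ meet every copy of the Cantor set in $[0,1]$. Fix such a copy $K$ and a countable set $Q\subseteq K\cap X$ dense in $K$, and identify $K\setminus Q$ with $\omega^\omega$. The closed subspace $Y\cap K$ of $Y$ meets $\{g:g\ge f\}$ for every $f$, so it is dominating. Hence $Y$ is not Menger.
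\end{exam}

\begin{rmk}
The Lindel\"of hypothesis cannot be dropped. Let $X$ be an uncountable space with a single non-isolated point $\infty$, whose neighbourhoods are the co-countable sets containing it. Compact subsets of $X$ are finite, so $X$ is not of countable type and $\beta X\setminus X$ is not Menger.

Yet $\cO(X)$ is Scott sober. Let $C$ be an irreducible Scott closed set and let $x\in\bigcup C$ be isolated. Then $C$ is covered by the Scott closed sets $\{u:x\notin u\}$ and $\{u:u\cup\{x\}\in C\}$, so it lies in the second. Start with a member of $C$, containing $\infty$ if possible, and add all isolated points of $\bigcup C$. This shows that $\bigcup C\in C$.
\end{rmk}

The method does not need points or distributivity. A \emph{base} of a complete lattice $L$ is a subset $B$ that contains $0$, is closed under finite joins, and satisfies $x=\bigvee(B\cap\da x)$ for all $x\in L$. A Scott open set $U$ equals $\ua(U\cap B)$. So we may regard $\sigma(L)$ as a subset of the Cantor cube $2^B$.

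\begin{thm}\label{lattice}
Let $L$ be a meet-continuous lattice with a countable base $B$. If $L$ is Scott sober, then $2^B\setminus\{U\cap B:U\in\sigma(L)\}$ is Menger.
\end{thm}

\begin{proof}
Suppose not. The upper subsets of $B$ form a closed set $Z_0\subseteq2^B$, whose complement is $\sigma$-compact. Hence
\[
T=\{H\in Z_0:\ua H\notin\sigma(L)\}
\]
is not Menger. By Lemma \ref{cofinal}, some sequence $(\varphi_n)$ on $Z_0$ is cofinal on $T$.

For $b\in B$, let $Z^b$ be the set of pairs $(H,I)$ such that $b\in H\in Z_0$ and $I$ is an ideal of $B$ contained in $\da b\setminus H$. This is a closed subset of $2^B\times2^B$. Let
\[
Y^b=\{(H,I)\in Z^b:\textstyle\bigvee I=b\},
\]
and let $T^b$ be the projection of $Y^b$ to the first coordinate. Clearly $T^b\subseteq T$.

\smallskip
Claim 1. For some $b$, a tail of $(\varphi_n)$ is cofinal on $T^b$.

If $H\in T$, there are $b\in H$ and a directed set $A$ disjoint from $\ua H$ with $b\le\bigvee A$. By meet-continuity, the ideal $B\cap\da b\cap\da A$ has join $b$, so $H\in T^b$. Thus $T=\bigcup_bT^b$. Write $B=\{b_j:j\in\omega\}$. If the claim fails, then for each $j$ there is $f_j\in\omega^\omega$ such that no $H\in T^{b_j}$ satisfies $\varphi_n(H)\le2^{-f_j(n)}$ for all $n\ge j$. The function $f(n)=\max_{j\le n}f_j(n)$ then contradicts cofinality on $T$.

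\smallskip
Fix such a $b$. Composing the tail with the projection gives a sequence on $Z^b$ that is cofinal on the Lindel\"of space $Y^b$. Let $K_t,C_t\subseteq Z^b$ be the associated compact sets. For $x\le b$, let $[x]$ be the open set $\{(H,I)\in Z^b:x\in\ua H\}$. Put
\[
E_t=\{x\le b:K_t\not\subseteq[x]\},\qquad P_t=\bigcup\{I:(H,I)\in C_t\}.
\]

Claim 2. $(E_t,P_t)_t$ is a proper escape system in the lattice $\da b$.

If $(H,I)\in K_t$, then some $\varphi_n$ vanishes at $H$, so $\ua H$ is Scott open. Thus if $A\subseteq\da b$ is directed and $K_t\subseteq[\bigvee A]$, the sets $[a]$ with $a\in A$ cover $K_t$, and one of them contains $K_t$. So $E_t$ is Scott closed. Parts (a) and (b) of Lemma \ref{kernel} now give (S1), (S2) and $0\in P_\emptyset$. Also $b\notin E_t$, since $[b]=Z^b$.

For $a\in B$, the set $N_a=\{(H,I)\in Z^b:a\in I\}$ is clopen, and $a\in P_t$ iff $N_a$ meets $C_t$. Let $c\in P_t$ and $f\in\omega^\omega$. By Lemma \ref{kernel}(c), some $(H,I)\in Y^b\cap N_c$ lies in the closure of $\bigcup_kC_{t(f|k)}$. Then $I\subseteq\bigcup_kP_{t(f|k)}$, and $I\cap\ua c$ is directed with join $b$. This proves (S3).

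\smallskip
By Theorem \ref{criterion}, the closed subspace $\Sigma(\da b)$ of $\Sigma L$ is not sober. Hence $\Sigma L$ is not sober.
\end{proof}

\section{When Menger's property implies Scott sobriety}

Call a space $Y$ \emph{thin} if it has a $\sigma$-compact subset $S$ such that $K\setminus S$ is countable for every compact $K\subseteq Y$. A space is \emph{totally imperfect} if it contains no copy of the Cantor set. A metrizable union of a $\sigma$-compact set $S$ and a totally imperfect set is thin, because each $K\setminus S$ is then a totally imperfect Polish space.

\begin{thm}\label{equiv}
Let $Y$ be a thin Lindel\"of subspace of a compact Hausdorff space $Z$, let $X=Z\setminus Y$, and let $L=\cO(X)$. The following are equivalent:
\begin{enumerate}
\item[(1)] $Y$ is Menger.
\item[(2)] $\Sigma(L\times L)=\Sigma L\times\Sigma L$.
\item[(3)] The map $\vee:\Sigma L\times\Sigma L\to\Sigma L$ is continuous.
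\item[(4)] $L$ is Scott sober.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{join} and Theorem \ref{main}, only (1)$\Rightarrow$(2) remains. Let $S=\bigcup_nS_n$ witness that $Y$ is thin, with the sets $S_n$ compact and increasing. Let $W$ be Scott open in $L\times L$ and let $(u,v)\in W$.

Call a pair $(p,q)$ of open subsets of $Z$ \emph{good} if $(p\cap X,q\cap X)\in W$. Call a pair $(F,G)$ of families of open sets good if every member of $F\times G$ is good. If $(p,q)$ is good and a directed family of open sets covers $p\cap X$, then $(p',q)$ is good for all sufficiently large members $p'$ of that family. The same holds in the second coordinate.

We describe a strategy for Alice in the Menger game on $Y$. Before round $n$ she holds a good pair $(F_n,G_n)$ of finite families. She starts with $F_0=\{p\}$ and $G_0=\{q\}$, where $p\cap X=u$ and $q\cap X=v$.

\smallskip
Claim 1. There are closed neighbourhoods $M_y\subseteq Z$ of the points $y\in Y$ such that $(p\setminus M_y,q\setminus M_z)$ is good for all $p\in F_n$, $q\in G_n$ and $y,z\in Y$.

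Each $y\in Y$ has a closed neighbourhood $N$ such that $(p\setminus N,q)$ and $(p,q\setminus N)$ are good for all $p\in F_n$ and $q\in G_n$. Choose such sets $N_0,N_1,\dots$ whose interiors cover $Y$, and for $y\in Y$ choose $i(y)$ with $y\in\operatorname{int}N_{i(y)}$. Take $M_y\subseteq N_{i(y)}$ so small that the finitely many pairs
\[
(p\setminus M_y,\,q\setminus N_j),\quad(p\setminus N_j,\,q\setminus M_y)\qquad(p\in F_n,\ q\in G_n,\ j\le i(y))
\]
are good. If $i(z)\le i(y)$, then $M_z\subseteq N_{i(z)}$ shows that both $(p\setminus M_y,q\setminus M_z)$ and $(p\setminus M_z,q\setminus M_y)$ are good. This proves the claim.

\smallskip
Alice plays the cover $\{Y\cap\operatorname{int}M_y:y\in Y\}$, and Bob selects the members indexed by some finite set $T_n\subseteq Y$. By Claim 1, the families
\begin{align*}
F'&=F_n\cup\{p\setminus M_y:p\in F_n,\ y\in T_n\},\\
G'&=G_n\cup\{q\setminus M_y:q\in G_n,\ y\in T_n\}
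\end{align*}
form a good pair. For $p\in F'$, the open sets $p'$ with $\ol{p'}\subseteq p\setminus S_n$ form a directed cover of $p\cap X$. So Alice can add one such $p'$ for each $p\in F'$ and keep the pair good. She then does the same for $G'$. The result is $(F_{n+1},G_{n+1})$.

Take a play as in Lemma \ref{game}, and put $F=\bigcup_nF_n$ and $G=\bigcup_nG_n$. The pair $(F,G)$ is good. By the choice of the play, for all $p\in F$, $y\in Y$ and $j\in\omega$,
\begin{equation}\tag{$*$}
\text{there is }p'\in F\text{ with }\ol{p'}\subseteq p\setminus(S_j\cup\{y\}).
\end{equation}

Claim 2. The set $U=\{w\in L:p\cap X\subseteq w\text{ for some }p\in F\}$ is Scott open.

Let $A\subseteq L$ be directed, and suppose that $p\cap X\subseteq\bigcup A$ with $p\in F$. Let $A'$ be the directed family of all open subsets of $Z$ whose trace on $X$ is contained in a member of $A$, and let $O=\bigcup A'$. Choose $p_0\in F$ with $\ol{p_0}\subseteq p$. Then $K=\ol{p_0}\setminus O$ is a compact subset of $Y$, so $K\setminus S$ is countable.

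By $(*)$ and the construction, there are $p_0\supseteq p_1\supseteq\cdots$ in $F$ such that $\bigcap_j\ol{p_j}$ misses $S$ and every point of $K\setminus S$. Thus $\bigcap_j\ol{p_j}\subseteq O$. By compactness some $\ol{p_j}$ lies in $O$, and hence in a single member of $A'$. So $A$ meets $U$, which proves the claim.

\smallskip
The set $V$ defined in the same way from $G$ is also Scott open, and $(u,v)\in U\times V\subseteq W$. This proves (2).
\end{proof}

Theorem \ref{equiv} applies to any space obtained from a Polish space $P$ by removing a totally imperfect set: take for $Z$ a metrizable compactification of $P$. For the real line it gives the following.

\begin{cor}
\emph{(1)} If $Y\subseteq\mathbb R$ is totally imperfect, then $\cO(\mathbb R\setminus Y)$ is Scott sober iff $Y$ is Menger.

\emph{(2)} The least cardinality of a set $Y\subseteq\mathbb R$ such that $\cO(\mathbb R\setminus Y)$ is not Scott sober is $\mathfrak d$.
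\end{cor}

\begin{proof}
Take $Z=[-\infty,\infty]$, and note that $Y$ is Menger iff $Y\cup\{\pm\infty\}$ is. Theorem \ref{equiv} gives (1). A set of reals of cardinality less than $\mathfrak d$ is totally imperfect and Menger. On the other hand, a dominating set of cardinality $\mathfrak d$, viewed as a set of irrationals, is not Menger, and Theorem \ref{main} applies to it.
\end{proof}

\begin{rmk}
Totally imperfect Menger sets of reals of cardinality $\mathfrak d$ exist in ZFC \cite{BT}. Their complements are not Borel, yet have Scott sober frames. Under the continuum hypothesis, a Sierpi\'nski set in the Cantor set is totally imperfect and Menger but lacks Rothberger's property. So its complement has a Scott sober frame without being consonant \cite{Jor,HSZ}.
\end{rmk}

Finally we show that thinness cannot simply be omitted. We assume Martin's axiom for countable posets: for any family of fewer than $\mathfrak c$ dense subsets of a nonempty countable poset, some filter meets them all. This follows from the continuum hypothesis. The closed set of disjoint pairs used below is adapted from \cite{XSZ}.

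\begin{thm}\label{sharp}
Assume Martin's axiom for countable posets. There is a subspace $X$ of the Cantor set whose complement is Menger, but for which $\cO(X)$ is not Scott sober.
\end{thm}

\begin{proof}
Let $Z$ be the Cantor set.

\smallskip
Claim 1. $Z$ has disjoint dense consonant subspaces $X_0$ and $X_1$.

List in order type $\mathfrak c$ all pairs $(\mathcal A,i)$, where $\mathcal A$ is a nonempty family of clopen sets and $i\in\{0,1\}$. We build families $\mathcal K_0$ and $\mathcal K_1$ of compact sets with disjoint unions, starting from the singletons of two disjoint countable dense sets.

At the stage of $(\mathcal A,i)$, suppose that for each $K$ already in $\mathcal K_{1-i}$ the set $\{a\in\mathcal A:a\cap K=\emptyset\}$ is dense in $(\mathcal A,\subseteq)$. There are fewer than $\mathfrak c$ such $K$, so we can choose a filter $\mathcal G\subseteq\mathcal A$ meeting all these sets. Add $\bigcap\mathcal G$ to $\mathcal K_i$. If the supposition fails, do nothing. At the end, put $X_i=\bigcup\mathcal K_i$.

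Let $u\in\mathcal U\in\sigma(\cO(X_i))$. Let $\mathcal A$ consist of the clopen sets $a$ such that $a\cap X_i\subseteq u$ and $a\cap X_i\in\mathcal U$. Since $\mathcal U$ is Scott open, $\mathcal A$ is nonempty. If $a\in\mathcal A$ and $K\in\mathcal K_{1-i}$, the clopen subsets of $a\setminus K$ form a directed cover of $a\cap X_i$, so one of them is in $\mathcal A$. Hence a filter $\mathcal G$ was chosen at the stage of $(\mathcal A,i)$. The compact set $\bigcap\mathcal G$ lies in $u$, and each of its neighbourhoods in $Z$ contains a member of $\mathcal G$. So $X_i$ is consonant.

\smallskip
By Claim 1, each $\cO(X_i)$ is Scott sober, so each $Z\setminus X_i$ is Menger by Theorem \ref{main}. Hence the sum $X=X_0\oplus X_1$ has a Menger complement in the Cantor set $Z\oplus Z$. For open $p,q\subseteq Z$, write $[p,q]$ for the element $(p\cap X_0,q\cap X_1)$ of $\cO(X_0)\times\cO(X_1)\cong\cO(X)$. Put
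\[
C=\{[p,q]:p\cap q=\emptyset\}.
\]

Claim 2. $C$ is Scott closed and has no greatest element.

Clearly $C$ is a lower set. Let $\{[p_\alpha,q_\alpha]\}$ be directed, with $p_\alpha\cap q_\alpha=\emptyset$ for all $\alpha$. Given $\alpha$ and $\beta$, let $\gamma$ index a common upper bound. By density of $X_0$ and $X_1$, the open set $p_\alpha\cap q_\beta$ lies in the nowhere dense set $\ol{p_\gamma}\cap\ol{q_\gamma}$, so it is empty. Hence $[\bigcup p_\alpha,\bigcup q_\alpha]\in C$. The set $C$ contains $[Z,\emptyset]$ and $[\emptyset,Z]$. It does not contain their join, since any two dense open sets meet.

\smallskip
Claim 3. $C$ is irreducible.

Let $\mathcal U\ni[p,q]$ and $\mathcal V\ni[p',q']$ be Scott open, where $p\cap q=p'\cap q'=\emptyset$. By consonance of $X_0$, there is a compact $K_0\subseteq p\cap X_0$ such that $[r,q]\in\mathcal U$ for every open $r\supseteq K_0$. By consonance of $X_1$, there is a compact $K_1\subseteq q'\cap X_1$ such that $[p',r]\in\mathcal V$ for every open $r\supseteq K_1$. Since $K_0\cap K_1=\emptyset$, we may shrink $p$ and $q'$ so that they become disjoint, keeping $[p,q]\in\mathcal U$ and $[p',q']\in\mathcal V$. In the same way we may then shrink $p'$ and $q$ so that they become disjoint. Now $[p\cup p',q\cup q']\in\mathcal U\cap\mathcal V\cap C$.

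\smallskip
By Claims 2 and 3, $\cO(X)$ is not Scott sober.
\end{proof}

We do not settle here whether a space as in Theorem \ref{sharp} can be found in ZFC.

\begin{thebibliography}{99}

\bibitem{BT} T. Bartoszy\'nski and B. Tsaban, \emph{Hereditary topological diagonalizations and the Menger--Hurewicz conjectures}, Proc. Amer. Math. Soc. 134 (2006), 605--615.

\bibitem{dB} M. de Brecht, \emph{A generalization of a theorem of Hurewicz for quasi-Polish spaces}, Log. Methods Comput. Sci. 14 (2018), no.~1.

\bibitem{DGL} S. Dolecki, G. H. Greco and A. Lechicki, \emph{When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide?}, Trans. Amer. Math. Soc. 347 (1995), 2869--2884.

\bibitem{G} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{HSZ} V. Haberl, P. Szewczak and L. Zdomskyy, \emph{Menger and consonant sets in the Sacks model}, arXiv:2406.05457.

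\bibitem{HDW} Z. He, Z. Dong and K. Wang, \emph{Sobriety of Scott topologies under countability conditions}, arXiv:2609.24001.

\bibitem{HI} M. Henriksen and J. R. Isbell, \emph{Some properties of compactifications}, Duke Math. J. 25 (1958), 83--105.

\bibitem{Hur} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen Theorems}, Math. Z. 24 (1926), 401--421.

\bibitem{Isb} J. Isbell, \emph{Completion of a construction of Johnstone}, Proc. Amer. Math. Soc. 85 (1982), 333--334.

\bibitem{Joh} P. T. Johnstone, \emph{Scott is not always sober}, in: Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981, 282--283.

\bibitem{Jor} F. Jordan, \emph{Consonant spaces and topological games}, Topology Appl. 274 (2020), 107121.

\bibitem{MXLZ} H. Miao, X. Xi, Q. Li and D. Zhao, \emph{Not every countable complete distributive lattice is sober}, Math. Structures Comput. Sci. 33 (2023), 809--831.

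\bibitem{ST} P. Szewczak and B. Tsaban, \emph{Conceptual proofs of the Menger and Rothberger games}, Topology Appl. 272 (2020), 107048.

\bibitem{XSZ} X. Xi, C. Shen and D. Zhao, \emph{Sobriety of regular open algebras in second-countable $T_3$ spaces}, arXiv:2608.11598.

\bibitem{Xu} X. Xu, \emph{Scott topologies on products of countable complete Heyting algebras}, arXiv:2609.18032.

\bibitem{XJ1} X. Xu and W. Ji, \emph{Every countable meet-continuous lattice is Scott sober}, arXiv:2609.19612.

\bibitem{XJ2} X. Xu and W. Ji, \emph{A countable metric space whose Hoare power space is not co-sober}, arXiv:2610.05868.

\bibitem{XXZ} X. Xu, X. Xi and D. Zhao, \emph{A complete Heyting algebra whose Scott space is non-sober}, Fund. Math. 252 (2021), 315--323; arXiv:1903.00615.

\end{thebibliography}

\end{document}
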